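\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
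\newcommand{\eps}{\varepsilon}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}
\title{The Feingold--Peres law for a quantised baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Feingold--Peres law for a deterministic, Walsh-type quantisation
of the baker's map. Along suitable sequences, the quantum variance of every
smooth observable is asymptotic to the classical variance, with the predicted
symmetry factor, divided by the dimension, and the diagonal matrix elements
are Gaussian. Both statements hold for every eigenbasis. Under the generalised
Riemann hypothesis they also hold for weak nonlinear perturbations of a cat
map, in the Weyl quantisation.
\end{abstract}
\maketitle

\section{Introduction}

Almost all eigenstates of a quantised ergodic map equidistribute as the
dimension $N$ of the Hilbert space grows (see the survey \cite{No}). Much less
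is known about the fluctuations that remain. For a real observable $a$ on
$\T^2$ and an orthonormal eigenbasis $\{\varphi_j\}$ of the propagator, the
rescaled fluctuations and the \emph{quantum variance} are
\[
\xi_j=\sqrt N\Big(\langle\varphi_j,\Op(a)\varphi_j\rangle-\int_{\T^2}a\Big),
\qquad S_2(a,N)=\frac1{N^2}\sum_{j=1}^N\xi_j^2 .
\]
Feingold and Peres \cite{FP} and Eckhardt et al.\ \cite{EFK} predicted that for
a generic chaotic map $B$ the $\xi_j$ are Gaussian, with a variance determined
by the classical dynamics. Put
\[
V(a,b)=\sum_{t\in\Z}\Big(\int a\;b\circ B^t-\int a\int b\Big).
\]
If the only symmetry of the quantum system is a time reversal $\cT$, the
prediction is
\begin{equation}\label{e:FP}
N S_2(a,N)\longrightarrow V_\cT(a):=V(a,a)+V(a,a\circ\cT).
\end{equation}
For $\cT$-invariant observables this is twice the classical variance.

The general upper bound for chaotic systems is only logarithmic
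\cite{Ze,Sch}. Degli Esposti, Nonnenmacher and Winn \cite{DNW} proved
$S_2\ll1/\log N$ for the Balazs--Voros quantisation \cite{BV} of the baker's
map, and singled out the true asymptotics as an open problem. Asymptotics are
known for Hecke eigenfunctions of the modular surface \cite{LS} and of cat maps
\cite{KR2}, but there the constant is not the classical one. Shou \cite{Sh}
obtained Gaussian fluctuations, with a variance given by classical
correlations, for Haar-random bases of the highly degenerate eigenspaces of
Walsh-quantised baker's maps. We know of no earlier deterministic chaotic
system for which \eqref{e:FP} and the Gaussian law have been proved for all
observables. This paper gives one.

Let $B$ be the baker's map and $\cT(q,p)=(p,q)$. Write
$q=\cdot\,x_0x_1\ldots$ and $p=\cdot\,x_{-1}x_{-2}\ldots$ in base two. For
$N=2^k$, the $k$ central digits $y_j=x_{j-\lfloor k/2\rfloor}$, $0\le j<k$,
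label $N$ rectangles, and also an orthonormal basis
$|y_0\dots y_{k-1}\rangle$. The Walsh quantisation $\Op(a)$ multiplies each
basis vector by the mean of $a$ over its rectangle \cite{AN}. Take an
irreducible $Q\in\F_2[z]$ of degree $k\ge2$, write
$Q(z)Q(1/z)=\sum_{|d|\le k}b_{|d|}z^d$, and define
\begin{equation}\label{e:B}
\hat B_Q|y_0\dots y_{k-1}\rangle=\frac1{\sqrt2}\sum_{y_k=0,1}
i^{y_k}(-1)^{y_k(b_1y_{k-1}+\dots+b_ky_0)}|y_1\dots y_k\rangle .
\end{equation}
Our propagator is
\begin{equation}\label{e:Bw}
\hat B_{Q,\omega}=\hat B_Q\exp\big(i\omega N^{-1/2}(-1)^{x_n+x_{-1-n}}\big),
\qquad n=\lfloor k/5\rfloor,\quad\omega\ge1 .
\end{equation}
It differs from the Walsh propagator of \cite{AN,Sh} only in the phases of its
entries, and is a quantum graph in the sense of \cite{PZK}. For every $Q$ and
$\omega$, conjugation by it takes $\Op(a)$ exactly to $\Op(a\circ B)$ when $a$
depends only on $y_0,\dots,y_{k-2}$.

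The \emph{index} of $Q$ is the index of $\langle z\rangle$ in $(\F_2[z]/Q)^*$.
We call $Q$ \emph{$M$-separating} if the polynomials of degree at most $M$ with
constant term $1$ lie in distinct cosets of $\langle z\rangle$. This is the
typical case when the index is a large prime (lemma~\ref{l:exist}). We can now
state the main result.

\begin{thm}\label{t:baker}
Consider a sequence of pairs $(Q,\omega)$ in which $Q$ is $M$-separating, of
index $g$ and degree $k$. Suppose that $M\to\infty$, that $\omega$ is large
enough in terms of $M,g$, and that $k$ is large enough in terms of
$M,g,\omega$. Such sequences exist. Along any of them, for every real
$a\in C^\infty(\T^2)$ and all orthonormal eigenbases of $\hat B_{Q,\omega}$,
\[
S_2(a,N)=\frac{V_\cT(a)+o(1)}{N},
\]
and the empirical law of the $\xi_j$ converges to the Gaussian law
$\cN(0,V_\cT(a))$.
\end{thm}

A phase that breaks time reversal gives $V(a,a)$ instead, again as predicted
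(remark~\ref{r:var}).

The method also applies to smooth nonlinear Anosov maps. Let
$A(q,p)=(2q+p,3q+2p)$, with time reversal $\cT(q,p)=(q,-p)$. Put
$\cas=\cos+\sin$ and $n=\lfloor\log N\rfloor$, and define
\begin{equation}\label{e:cat}
(\hat A_{N,\omega})_{jl}=\frac1{\sqrt N}\exp\Big(\frac{2\pi i}N(j^2-jl+l^2)
+\frac{i\omega}{\sqrt N}\cas\frac{2\pi nl}N\Big),\qquad j,l\in\Z/N .
\end{equation}
This is the usual quantisation \cite{BO} of $A$ composed with the shear
$p\mapsto p+\omega nN^{-3/2}\cas'(2\pi nq)$.

\begin{thm}\label{t:cat}
Assume the Riemann hypothesis for Dedekind zeta functions. There is a sequence
of primes $N$, with $\omega\to\infty$, along which both conclusions of
theorem~\ref{t:baker} hold for $\hat A_{N,\omega}$, with $\Op$ the Weyl
quantisation and $V$ defined by $A$.
\end{thm}

The hypothesis serves only to supply primes modulo which $A$ has bounded index.
The discrepancy in \cite{KR2} is usually attributed to arithmetic symmetries
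(compare \cite{KM}). Our proof confirms this: each such symmetry contributes a
term to the variance, and the perturbation removes the terms of the symmetries
that it breaks. The proof also gives the following, with no separation
condition.

\begin{cor}\label{c:que}
Fix $g$ and $\omega$, and let $k\to\infty$ with $Q$ of index $g$ (for example,
$Q$ primitive). Then $S_2(a,N)=O(1/N)$ for every smooth $a$. Moreover
$\hat B_{Q,\omega}$ is quantum uniquely ergodic:
$\max_j|\langle\varphi_j,\Op(a)\varphi_j\rangle-\int a|\to0$.
\end{cor}

These results do not cover the Balazs--Voros matrix, or a nonlinear map
independent of $N$. The perturbations tend to zero, and $\omega$ grows at a
slow rate that we do not make explicit. The growth of $n$ is needed only to
treat all observables at once (remark~\ref{r:var}).

Section~\ref{s:cl} collects classical facts. Section~\ref{s:q} reduces the
quantum map to a perturbed dilation of a finite field, and states a general
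theorem about such maps. In section~\ref{s:H} we use Katz's work on Mellin
transforms to show that matrix elements between nearby Hecke states are
asymptotically independent. The probability space there is the position in the
spectrum of one fixed matrix. Section~\ref{s:T} controls the coupling between
distant levels up to times of order $N$. What remains is a band matrix of the
kind introduced by Wigner \cite{Wi} and used by Deutsch \cite{De} as a model of
thermalisation. We study it in section~\ref{s:R}, and finish the proofs in
section~\ref{s:V}.

\section{The classical baker's map}\label{s:cl}

The map $B$ replaces $x_s$ by $x_{s+1}$, and $\cT$ replaces $x_s$ by
$x_{-1-s}$. For $w=\sum w_sz^s\in\F_2[z^{\pm1}]$ let $w^*(z)=w(1/z)$ and
$e_w=(-1)^{\sum w_sx_s}$. The $e_w$ are an orthonormal basis of $L^2(\T^2)$,
with $e_w\circ B=e_{zw}$ and $e_w\circ\cT=e_{w^*/z}$. Write $w\sim w'$ if
$w'=z^tw$ for some $t$. For $a=\sum a_we_w$,
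\begin{equation}\label{e:V}
V_\cT(a)=\sum_{w,w'\ne0}a_wa_{w'}
\big(\mathbf 1[w'\sim w]+\mathbf 1[w'^*\sim w]\big).
\end{equation}
This equals $\frac12V(a+a\circ\cT,a+a\circ\cT)$. Hence $V_\cT^{1/2}$ is a
seminorm, bounded by $\sqrt2\sum_{w\neq0}|a_w|$.

\begin{lem}\label{l:tail}
For $m\ge0$, the sum of $|a_w|$ over the $w$ not supported in $[-m,m)$ is
$O(2^{-m}\|a\|_{C^4})$.
\end{lem}
\begin{proof}
Up to a phase, $e^{2\pi i\nu q}=\prod_{s\ge0}(\cos\theta_s-i(-1)^{x_s}\sin\theta_s)$
with $\theta_s=\pi\nu2^{-s-1}$, and likewise for $p$. We have
$\prod_s(|\cos\theta_s|+|\sin\theta_s|)\ll(1+|\nu|)^{1/2}$ and
$\sum_{s\ge m}|\sin\theta_s|\ll2^{-m}|\nu|$. So the sum is
$O(2^{-m}(1+|\boldsymbol\nu|)^2)$ for the Fourier mode of frequency
$\boldsymbol\nu\in\Z^2$. Now sum the Fourier series of $a$, using
Cauchy--Schwarz.
\end{proof}

\section{Quantised baker's map}\label{s:q}

\subsection{Notations}
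We write $e(x)=e^{2\pi ix}$ and $\|Z\|_r=(N^{-1}\Tr|Z|^r)^{1/r}$, and $\|Z\|$
for the operator norm. In sections \ref{s:q}--\ref{s:R}, implied constants may
depend on the index $g$ and on exponents such as $r$. Other dependences are
shown by subscripts. The quadratic Wasserstein distance is $d_2$. Convergence in
$d_2$ means weak convergence together with convergence of second moments.

Given an eigenbasis $\{\varphi_j\}$ and a Hermitian operator $G$, let $\mu(G)$
be the empirical law of $\sqrt N\langle\varphi_j,G\varphi_j\rangle$, and $S(G)$
its second moment. Then $S^{1/2}$ is a seminorm and
$d_2(\mu(G),\mu(G'))\le S(G-G')^{1/2}$.

\subsection{Perturbed dilations of a finite field}
Let $K$ be a field with $N$ elements and $\psi$ a nontrivial additive
character. For $\bw=(w_1,w_2)\in K^2$ and $\gamma\in K^*$ put $c(\bw)=w_1w_2$
and $\gamma\cdot\bw=(\gamma w_1,w_2/\gamma)$. Call $\bw$ \emph{regular} if
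$c(\bw)\ne0$. Two regular vectors with the same $c$ differ by a unique
$\gamma$. On $\ell^2(K)$ define
\[
D_\gamma\phi(x)=\phi(\gamma x),\qquad
W(\bw)\phi(x)=\psi(c(\bw))^{1/2}\,\psi(w_2x)\,\phi(x+w_1).
\]
The square root is $\psi(c/2)$ in odd characteristic, and $1$ or $i$ in
characteristic two. The $W(\bw)$ are orthonormal for $\|\cdot\|_2$, multiply up
to phases, and satisfy $W(\bw)^*=W(-\bw)$. Their commutation phase is
$\psi([\bw,\bw'])$, where $[\bw,\bw']=w_1w_2'-w_1'w_2$. We use the Hermitian
operators
\[
C(\bw)=\tfrac{1-i}2W(\bw)+\tfrac{1+i}2W(-\bw),
\]
which equal $W(\bw)$ in characteristic two.

Fix a regular $\bv$. Put $\beta=v_2/v_1$ and $\rho\bw=(w_2/\beta,\beta w_1)$,
so that $\rho\bv=\bv$. The antiunitary involution
$\Theta\phi(x)=N^{-1/2}\sum_y\psi(\beta xy)\overline{\phi(y)}$ implements
$\rho$. Direct substitution gives
\begin{equation}\label{e:cov}
D_\gamma^{-1}C(\bw)D_\gamma=C(\gamma\cdot\bw),\qquad
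\Theta C(\bw)\Theta=C(\rho\bw).
\end{equation}

We consider a sequence of data $(K,\psi,\bv,\lambda)$ with $N\to\infty$, where
$\lambda\in K^*$ has order $P=(N-1)/g$ and $g$ is fixed. We assume that
\begin{equation}\label{e:H}
\Big\|\frac1T\sum_{0\le t<T}C(\lambda^t\cdot\bv)\Big\|\to0
\qquad\text{whenever }T\asymp\sqrt N .
\end{equation}
The propagator is
\[
U=D_\lambda\exp(i\omega N^{-1/2}F),\qquad F=\pm C(\bv).
\]
The sign plays no role, and we take it to be $+$ in the proofs. Write
$\bw\sim\bw'$ if $\bw'=\lambda^t\cdot\bw$ for some $t$.

\begin{thm}\label{t:gen}
Fix $\omega\ge1$ and take any orthonormal eigenbases of $U$. The vectors below
are regular. They and the coefficients may depend on $N$.
\begin{enumerate}
\item[(i)] $S(C(\bw))$ is bounded, and
$\max_j|\langle\varphi_j,C(\bw)\varphi_j\rangle|\to0$.
\item[(ii)] If $c(\bw)\ne c(\bv)$, then $\limsup S(C(\bw))\le2$.
\item[(iii)] Let $G=\sum_la_lC(\bw_l)$ have a fixed number of terms, with
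$a_l$ real, $\sum|a_l|\le1$ and $c(\bw_l)\ne c(\bv)$. Suppose that any two
equivalent vectors among the $\bw_l$ and $\rho\bw_l$ differ by $\lambda^t$ with
$t$ bounded. Put
\[
\sigma^2=\sum_{l,l'}a_la_{l'}
\big(\mathbf 1[\bw_{l'}\sim\bw_l]+\mathbf 1[\rho\bw_{l'}\sim\bw_l]\big).
\]
Then $\limsup d_2(\mu(G),\cN(0,\sigma^2))\le\delta_g(\omega)$. Here
$\delta_g(\omega)$ depends only on $g$ and $\omega$, and tends to $0$ as
$\omega\to\infty$.
\end{enumerate}
\end{thm}

Since the sequence $\bw$ is arbitrary, (i) and (ii) hold uniformly in $\bw$.

\subsection{The baker's map as a dilation}
Let $Q$ have fixed index and large degree. Let $\lambda$ be a root of $Q$ in
$K=\F_{2^k}$, and $\psi=(-1)^{\Tr_{K/\F_2}}$. Then $Q(1/\lambda)\ne0$, since
otherwise the order of $\lambda$ would be at most $2^{k/2}+1$.

\begin{pro}\label{p:model}
There are $b\in K^*$ and a unitary identification of the Hilbert space with
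$\ell^2(K)$ under which $\hat B_Q$ is a scalar multiple of $D_\lambda$ and
\[
\Op(e_w)=s(w)\,C(\iota w),\qquad \iota w=(w(\lambda),\,b\,w(1/\lambda)),
\quad s(w)=\pm1,
\]
for all $w$ supported on the $k$ central digits. If
$\bv=\iota(z^n+z^{-1-n})$, then $\rho\,\iota w=\iota(w^*/z)$. Also
$s(zw)=s(w^*/z)=s(w)$ whenever these signs are defined.
\end{pro}
\begin{proof}
We have $b_k=1$ and $b_0=Q(1)=1$. Let $\mathsf x_j$ flip $y_j$. Let
$\mathsf z_t=\hat B_Q^{-t}(-1)^{y_0}\hat B_Q^t$, which is $(-1)^{y_t}$ for
$0\le t<k$. Write the Pauli group modulo phases additively, and let $z$ denote
the conjugation $Z\mapsto\hat B_Q^{-1}Z\hat B_Q$. Flipping one digit in
\eqref{e:B} gives
\[
\mathsf x_0=\mathsf z_k,\qquad
\mathsf x_{j+1}=z\mathsf x_j+b_{k-1-j}\mathsf z_k\ \ (j\le k-2),\qquad
z\mathsf x_{k-1}=\sum_{d=0}^kb_d\mathsf z_{k-d}.
\]
So $z$ preserves this group, which is a cyclic module generated by any
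$\mathsf z_t$. Eliminating the $\mathsf x_j$ shows that $QQ^*$ annihilates it.
It has order $4^k$, so it is isomorphic to $K^2$, with $z$ acting by
$(\lambda,1/\lambda)$ and $(-1)^{x_0}$ corresponding to $(1,1)$.

The commutation form is nondegenerate and $z$-invariant. Since
$Q(1/\lambda)\ne0$, both factors $K$ are isotropic, and invariance forces their
pairing to be $\psi(bxy)$ for some $b\neq0$. Rescale the second coordinate by
$b$. By the Stone--von Neumann theorem we may identify each Hermitian Pauli
operator with the corresponding $\pm W(\bu)$. Then $D_\lambda^{-1}\hat B_Q$
commutes with every $W(\bu)$ up to sign, so it is a multiple of some
$W(\bu_0)$. Conjugating by $W(\bu_1)$, where $\bu_1+\lambda\cdot\bu_1=\bu_0$,
removes this factor.

Now $(-1)^{x_s}=\pm W(\iota z^s)$, with a sign independent of $s$. For the
stated $\bv$ we have $\beta=b\lambda$, which gives the formula for $\rho$. The
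claims about $s(w)$ follow by applying \eqref{e:cov} to products of the
$(-1)^{x_s}$.
\end{proof}

\begin{lem}\label{l:H}
In characteristic two, \eqref{e:H} holds for every regular $\bv$.
\end{lem}
\begin{proof}
Put $\bv_t=\lambda^t\cdot\bv$. For each fixed $m$ we find
$t_1,\dots,t_m\ll_mk^m$ such that the $\bv_{t_l}$ are independent over $\F_2$
and the $W(\bv_{t_l})$ anticommute in pairs. Given $m$ such times, consider
\[
f(t)=\prod_{l\le m}\Tr_{K/\F_2}[\bv_{t_l},\bv_t].
\]
By Weil's bound, $\sum_{t\bmod P}\psi([\bu,\bv_t])=O(\sqrt N)$ for $\bu\ne0$.
Hence $f(t)=1$ for $2^{-m}P+O(\sqrt N)$ residues, and $f\not\equiv0$. But $f$ is
a $K$-linear combination of at most $(2k)^m$ geometric sequences. By
Vandermonde, it cannot vanish at $(2k)^m$ consecutive integers. Among the first
$2^m+1$ solutions of $f(t)=1$, one has $\bv_t$ outside the span of the
$\bv_{t_l}$. Take it as $t_{m+1}$.

Anticommutation gives $\|\sum_lW(\bv_{t_l})\|=\sqrt m$. Averaging over time
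shifts bounds the norm in \eqref{e:H} by $m^{-1/2}+O_m(k^m/T)$.
\end{proof}

\section{Matrix elements between Hecke states}\label{s:H}

For a nontrivial character $\chi$ of $K^*$ let
$\phi_\chi=\varpi_\chi\chi/\sqrt{N-1}$, where
\[
\varpi_\chi^2=\chi(\beta)\,N^{-1/2}\sum_y\bar\chi(y)\psi(y).
\]
Then $D_\gamma\phi_\chi=\chi(\gamma)\phi_\chi$ and $\Theta\phi_\chi=\phi_\chi$.
The normalised trivial character and $\delta_0$ complete these \emph{Hecke
states} to an orthonormal basis. For regular $\bw$ put
$C^\bw_{\chi'\chi}=(N-1)N^{-1/2}\langle\phi_{\chi'},C(\bw)\phi_\chi\rangle$.
Substituting $x=w_1y$ gives
\begin{equation}\label{e:S}
C^\bw_{\chi'\chi}=\kappa\,\bar\varpi_{\chi'}\varpi_\chi\,\Sigma_{c(\bw)}(\chi',\chi),
\qquad \Sigma_c(\chi',\chi)=\frac1{\sqrt N}\sum_{y\ne0,-1}\bar\chi'(y)\chi(y+1)\psi(cy),
\end{equation}
where $|\kappa|=1$ and $\kappa$ depends only on $\bw$ and $\chi/\chi'$. By
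Weil's bound $|\Sigma_c|\le2$. So all entries of $\sqrt NC(\bw)$ in the full
basis are $O(1)$, those involving $\delta_0$ trivially so. By \eqref{e:cov},
\begin{equation}\label{e:rel}
C^{\gamma\cdot\bw}_{\chi'\chi}=(\chi/\chi')(\gamma)\,C^\bw_{\chi'\chi},\qquad
C^{\rho\bw}_{\chi'\chi}=\overline{C^\bw_{\chi'\chi}}=C^\bw_{\chi\chi'} .
\end{equation}
For each $c\in K^*$ choose $\bw_c$ with $c(\bw_c)=c$, taking
$\bw_{c(\bv)}=\bv$. Since $\rho\bw_c=\gamma\cdot\bw_c$ for some $\gamma$,
\eqref{e:rel} shows that $C^{\bw_c}_{\chi\eta',\chi\eta}$ is a real number
$r_{c,\eta,\eta'}(\chi)$ times a phase independent of $\chi$. For $c=c(\bv)$ we
take this phase to be $1$. Set $r=0$ if $\chi\eta$ or $\chi\eta'$ is trivial.
Fix an ordering of each unordered pair $\{\eta,\eta'\}$, allowing $\eta=\eta'$.

Below, $\E$ averages over $\chi$ and over independent choices of the signs of
the $\varpi_\chi$. These signs affect only the basis. Let $\mathsf m_j$ be the
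$j$-th moment of the semicircle law on $[-2,2]$.

\begin{pro}\label{p:ind}
Let $r_l$ correspond to distinct triples $(c_l,\eta_l,\eta_l')$. Then
\[
\E\prod_lr_l^{m_l}=\prod_l\mathsf m_{m_l}+O(N^{-1/2}),
\]
with a constant depending only on $\sum m_l$.
\end{pro}

For diagonal entries at split primes, this is the distribution conjectured in
\cite{KR2}.

\begin{proof}
We use the theory of \cite{Ka2}. Perverse sheaves on $\mathbb G_m/K$ without
geometric Kummer subobjects or quotients form a Tannakian category under middle
convolution $*$. Its unit is $\delta_1$, and the dimension of an object is its
Euler characteristic. Each multiplicative character $\chi$ of a finite extension
of $K$ gives a fibre functor with a Frobenius automorphism. For semisimple
objects that are pure of weight zero, we need three facts.
\begin{enumerate}
\item[(K1)] For a middle extension $\mathcal F[1]$, each unipotent Jordan block
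of size $d$ in the local monodromy of $\mathcal F\otimes\cL_\chi$ gives one
Frobenius eigenvalue, of weight $-d$ at $0$ and of weight $d$ at $\infty$. All
other eigenvalues have weight zero. If there is no such block, the trace of
Frobenius is the Mellin transform of the trace function
\cite[Theorems 4.1 and 16.1]{Ka2}.
\item[(K2)] A geometrically irreducible object that is not isomorphic to a
nontrivial multiplicative translate of itself is Lie-irreducible
\cite[Corollary 8.3]{Ka2}.
\item[(K3)] Generic ranks satisfy
$\operatorname{rk}(\cM*\cM')\le\dim\cM\operatorname{rk}\cM'
+\operatorname{rk}\cM\dim\cM'$ \cite[Theorem 28.2]{Ka2}.
\end{enumerate}

Put $y=1/(t-1)$ in \eqref{e:S}. Then $-\Sigma_{c_l}(\chi\eta_l',\chi\eta_l)$ is
the Mellin transform at $\chi$ of
\[
\cM_l=\cL_{\eta_l(t)}\otimes\cL_{(\eta_l'/\eta_l)(t-1)}\otimes
\cL_{\psi(c_l/(t-1))}(1/2)[1].
\]
This object has rank one. It is tame at $0$ and $\infty$, where it agrees with
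$\cL_{\eta_l}$ and $\cL_{\eta'_l}$ respectively. Its only other singularity is
$t=1$, with Swan conductor one. So it has dimension two, and by (K2) its
geometric group contains $SL_2$. By (K1) its weights at $\chi$ are
$-\mathbf 1[\chi\eta_l=1]$ and $\mathbf 1[\chi\eta_l'=1]$.

Suppose that $\cM_l\cong\cM_{l'}*\cL$ geometrically, with $\dim\cL=1$. Then
$\cL$ is the unique one-dimensional constituent of $\cM_l*\cM_{l'}^\vee$, so it
is defined over $K$ and pure of weight zero. By (K1), weights depend only on the
geometric class. Convolution with $\cL$ preserves the difference of the two
weights, so $\{\eta_l,\eta_l'\}=\{\eta_{l'},\eta_{l'}'\}$. By our convention the
ordered pairs then agree, and $\cL$ has weight zero at every $\chi$. If $\cL$
were not punctual, it would therefore be totally wild at both $0$ and $\infty$,
and its Euler characteristic would be at least two. So $\cM_l$ is a translate of
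$\cM_{l'}$. Comparing singularities gives $c_l=c_{l'}$, hence $l=l'$.

The Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka1} now shows
that the derived group of the identity component of the joint geometric group is
$\prod_lSL_2$. This remains true when one-dimensional objects are added, and
$\prod_lSL_2$ acts trivially on those.

Let $\cM$ be a convolution of boundedly many of the $\cM_l$, of the
one-dimensional objects giving Gauss sums and $\chi(\beta)$, and of their duals.
Apart from $O(1)$ characters, which contribute $O(1/N)$ to the mean, its Mellin
transform is the product of those of the factors. The mean of the Mellin
transform is the trace function at $1$. By purity and (K3), the constituents
that are not geometrically $\delta_1$ contribute $O(N^{-1/2})$ to it.

If all $m_l$ are even, our product is $\prod|\Sigma_{c_l}|^{m_l}$. The
corresponding representation has $\prod\mathsf m_{m_l}$ invariants under
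$\prod SL_2$. They are fixed by $\prod GL_2$, hence by Frobenius, and give the
main term. Suppose instead that some $m_l$ is odd. If some $\varpi_{\chi\eta}$
occurs to an odd power, the average over signs vanishes. Otherwise the $\varpi$
combine into Gauss sums and powers of $\chi(\beta)$. The centre of the $l$-th
factor $SL_2$ then acts on $\cM$ by $-1$, so there are no invariants.
\end{proof}

\section{Evolution up to the Heisenberg time}\label{s:T}

Let $\alpha(Z)=D_\lambda^{-1}ZD_\lambda$. Decompose $Z=\sum Z^{(\nu)}$, where
$-P/2<\nu\le P/2$ and $\alpha Z^{(\nu)}=e(\nu/P)Z^{(\nu)}$. Put
$Z^L=\sum_{|\nu|\le L}Z^{(\nu)}$. Let $G$ be any real combination of regular
$C(\bw)$ whose coefficients have $\ell^1$ norm at most one.

We want to replace $F,G$ by $F^L,G^L$, with $L$ independent of $N$. The entries
of $F$ do not decay away from the diagonal, so $\alpha^t(F)$ behaves like white
noise in $t$. We therefore keep second-order terms, as in Lyons's theory of
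rough paths \cite{Ly} (see \cite{CD} for a noncommutative version). For
$L=\infty$ or $L\le N^{1/10}$, put $F_t=N^{-1/2}\alpha^t(F^L)$,
$G_t=N^{-1/2}\alpha^t(G^L)$, $\tau=T/N$, and
\[
X_T=\sum_{t<T}F_t,\quad Y_T=\sum_{t<T}G_t,\quad
\XX_T=-\tfrac12\sum_{s<t<T}[F_t,F_s],\quad \YY_T=\sum_{s<t<T}[G_t,F_s].
\]
All times start at $0$. The estimates are uniform in $G$ and $L$.

\subsection{Moment estimates}

\begin{lem}\label{l:mom}
For $T\le P$ and $2\le r<\infty$,
\[
\|X_T\|_{2r}+\|Y_T\|_{2r}\ll\tau^{1/r},\qquad
\|\XX_T\|_r+\|\YY_T\|_r\ll\tau^{2/r}.
\]
Each of the four operators differs from its value at $L=\infty$ by
$O(L^{-1/2})$ in $\|\cdot\|_2$.
\end{lem}
\begin{proof}
Let $\bw,\bw'$ be regular, and put $C_\nu=\sqrt NC(\bw)^{(\nu)}$ and
$C_\nu'=\sqrt NC(\bw')^{(\nu)}$. We claim that, with $1/r+1/r'=1$,
\begin{equation}\label{e:HY}
\Big\|\sum b_\nu C_\nu\Big\|_{2r}\ll\|b\|_{\ell^{r'}},\qquad
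\Big\|\sum b_{\nu\nu'}[C_\nu,C'_{\nu'}]\Big\|_r\ll\|b\|_{\ell^{r'}} .
\end{equation}
Each row and column of $C_\nu$ has at most $g+1$ nonzero entries, all bounded.
This proves the case $r=\infty$.

For $r=2$ we use the counting argument of \cite{KR1,KR2}. If $\bu\ne0$, the
equation $\gamma\cdot\bw+\gamma'\cdot\bw'=\bu$ has at most two solutions,
because $c(\bu-\gamma\cdot\bw)=c(\bw')$ is a nontrivial equation of degree at
most two in $\gamma$. Hence $Z=\sum_{t\bmod P}f_tW(\lambda^t\cdot\bw)$ satisfies
$\|Z^*Z\|_2\ll\|f\|_{\ell^2}^2$. Similarly
\[
\Big\|\sum f_{st}[W(\lambda^s\cdot\bw),W(\lambda^t\cdot\bw')]\Big\|_2
\ll\|f\|_{\ell^2},
\]
since the terms with $\bu=0$ vanish. As
$C_\nu=\sqrt NP^{-1}\sum_te(-\nu t/P)C(\lambda^t\cdot\bw)$, Parseval's identity
gives \eqref{e:HY} for $r=2$. Riesz--Thorin interpolation gives the other cases.

Let $h(\nu)=\min(\tau,1/|\nu|)$, extended with period $P$, so that
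$\|h\|_{\ell^{r'}}\ll\tau^{1/r}$. The coefficients of $X_T$ and $Y_T$ are
$N^{-1}\sum_{t<T}e(\nu t/P)\ll h(\nu)$. Those of $\XX_T$ and $\YY_T$ are
\[
\ll h(\nu)h(\nu')+h(\nu)h(\nu+\nu')+h(\nu')h(\nu+\nu').
\]
This is trivial if $|\nu|,|\nu'|\le1/\tau$. Otherwise, sum first over the time
variable with the larger frequency. Now apply \eqref{e:HY}. The coefficients
removed by truncation have $\ell^2$ norm $O(L^{-1/2})$, which gives the last
assertion.
\end{proof}

These bounds make the cubic error terms of size exactly $\tau$, and we need
slightly more. Call a function $\eps(T)=\eps_N(T)\ge0$ of dyadic $T\le P$ a
\emph{gain} if $\eps\ll1$ and
\[
\lim_{\tau_0\to0}\limsup_{N\to\infty}
\sum_{T\le\tau_0N\ \rm dyadic}\eps(T)^\kappa=0\qquad\text{for all }\kappa>0 .
\]
Sums and positive powers of gains are gains. So is
$\sum_m2^{-\kappa m}\eps(T/2^m)$ for any $\kappa>0$. The letter $\eps$ denotes
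a gain independent of $G$ and $L$, which may change from line to line.

\begin{lem}\label{l:gain}
For dyadic $T\le P$ we have $\|X_T\|_6+\|\XX_T\|_6\le\tau^{1/3}\eps(T)$ and
$\|\XX_T\|_3\le\tau^{2/3}\eps(T)$.
\end{lem}
\begin{proof}
Let $b_\nu$ be the coefficients of $X_T$. Expand $\|X_T\|_6^6$ over closed walks
$\chi\eta_1,\dots,\chi\eta_6$ with $\eta_1=1$, each weighted by a product of six
$b_\nu$. By proposition~\ref{p:ind}, the mean over $\chi$ of the product of
entries is $O(N^{-1/2})$ unless every edge is traversed an even number of times.
The latter walks have total weight $\ll\|b\|_{\ell^2}^6$. All walks together
have weight $\ll\|b\|_{\ell^{6/5}}^6$, by Young's inequality. Walks through the
two exceptional basis vectors carry an extra factor $1/N$. Thus
\[
\|X_T\|_6^6\ll\tau^3+N^{-1/2}\|b\|_{\ell^{6/5}}^6 .
\]
If $L\le N^{1/10}$, then $\|b\|_{\ell^{6/5}}^6\ll L^5\tau^6$ and the right side
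is $O(\tau^3)$. If $L=\infty$, then $\|b\|_{\ell^{6/5}}^6\ll\tau$. Using also
$\|X_T\|_6^6\le\|X_T\|_4^4\|X_T\|^2$, we get
\[
\tau^{-2}\|X_T\|_6^6\ll\tau+\min(s^{-1},\|X_T\|^2),\qquad s=T/\sqrt N .
\]
The minimum is $O(\min(s^{-1},s^2))$, and by \eqref{e:H} it tends to zero when
$s\asymp1$. So the right side is a gain.

Next write $\XX_T=\sum_{m\ge1}\XX^{[m]}$. Here $\XX^{[m]}$ collects the
$2^{m-1}$ commutators between sums over sibling dyadic intervals of length
$T/2^m$. By \eqref{e:HY} and Parseval, $\|\XX^{[m]}\|_2\ll2^{-m/2}\tau$. By the
bound just proved, $\|\XX^{[m]}\|_3\le2^{m/3}\tau^{2/3}\eps(T/2^m)$. Hence
\[
\|\XX^{[m]}\|_{12/5}\le2^{-m/12}\tau^{5/6}\eps(T/2^m).
\]
Sum over $m$, and interpolate with lemma~\ref{l:mom} at $r=12$.
\end{proof}

\subsection{Removing distant levels}
Let $U_L=D_\lambda\exp(i\omega N^{-1/2}F^L)$ and
\[
\cU_T=D_\lambda^{-T}U_L^T=e^{i\omega F_{T-1}}\cdots e^{i\omega F_0},\qquad
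J_T=\frac1{\sqrt N}\sum_{t<T}U_L^{-t}G^LU_L^t=\sum_{t<T}\cU_t^*G_t\cU_t .
\]
They satisfy
\begin{equation}\label{e:coc}
\cU_{T+T'}=\alpha^T(\cU_{T'})\cU_T,\qquad
J_{T+T'}=J_T+\cU_T^*\alpha^T(J_{T'})\cU_T .
\end{equation}
We approximate them by the unitary operator
$\cV_T=e^{i\omega X_T}e^{\omega^2\XX_T}$ and by $I_T=Y_T+i\omega\YY_T$.

\begin{lem}\label{l:sew}
For dyadic $T\le P$,
\[
\|\cU_T-\cV_T\|_2\le\omega^6\tau\eps(T),\qquad
\|J_T-I_T\|_2\ll_\omega\tau\sum_{T'\le T\ \rm dyadic}\eps(T').
\]
\end{lem}
\begin{proof}
We omit the subscript $T$, and a prime on an operator denotes its image under
$\alpha^T$. We have $X_{2T}=X+X'$ and $\XX_{2T}=\XX+\XX'-\frac12[X',X]$. So
$\cV'\cV-\cV_{2T}$ vanishes at $\omega=0$ together with its first two
derivatives. Apart from unitary factors, each term of the third derivative
contains either three factors of type $X$ or $\XX$, or two such factors of which
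one is of type $\XX$. Taylor's formula, H\"older's inequality and the two lemmas
give
\[
\|\cV'\cV-\cV_{2T}\|_2\le\omega^6\tau\eps(2T),\qquad
\|\cV'\cV-\cV_{2T}\|_{4/3}\ll\omega^6\tau^{3/2}.
\]
Let $\Pi_m$ be the time-ordered product of $2^m$ translates of $\cV_{T/2^m}$.
The first of these products is $\cV_T$ and the last is $\cU_T$. For
$\Delta_m=\Pi_{m+1}-\Pi_m$ we get
\[
\|\Delta_m\|_2\le\omega^6\tau\eps(T/2^m),\qquad
\|\Delta_m\|_{4/3}\ll\omega^62^{-m/2}\tau^{3/2},\qquad\|\Delta_m\|\le2 .
\]
The last two bounds imply $\|\Delta_m\|_2\ll\omega^42^{-m/3}\tau$. Take the
geometric mean with the first bound and sum over $m$. This proves the first
assertion. With lemma~\ref{l:gain} it also gives
$\|\cU-e^{i\omega X}\|_r\ll_\omega\tau^{2/r}\eps$ for $r=3,6$.

Since $I_{2T}=I+I'+i\omega[Y',X]$, \eqref{e:coc} yields
\[
\|J_{2T}-I_{2T}\|_2\le2\|J-I\|_2+\|\cU^*I'\cU-I'-i\omega[Y',X]\|_2 .
\]
The last term is
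\[
\ll_\omega\|\cU-e^{i\omega X}\|_3\|Y\|_6+\|X\|_6^2\|Y\|_6
+\|\cU-1\|_6\|\YY\|_3\ll_\omega\tau\eps(T).
\]
As $J_1=I_1$, induction completes the proof.
\end{proof}

We now display $L$ as a superscript. Let $T_1$ be the largest power of two with
$T_1\le P$, and put $Z_L=(N/T_1)J^L_{T_1}$. In any eigenbasis of $U$, the
operator $Z_\infty$ has the same diagonal as $\sqrt NG$. For finite $L$ we have
$\|Z_L\|\ll L$.

\begin{pro}\label{p:trunc}
\begin{enumerate}
\item[(a)] $\|U_L^t-D_\lambda^t\|_2\ll\omega^6(t/N)^{1/2}$ for all $t\ge0$.
\item[(b)] For fixed $\theta$,
$\lim_{L\to\infty}\limsup_N\max_{t\le\theta N}\|U^t-U_L^t\|_2=0$.
\item[(c)] $\lim_{L\to\infty}\limsup_N\|Z_\infty-Z_L\|_2=0$, uniformly in $G$.
\end{enumerate}
\end{pro}
\begin{proof}
For dyadic $t\le P$, (a) follows from lemmas \ref{l:mom} and \ref{l:sew}. For
other $t\le P$, use the binary expansion and \eqref{e:coc}. For $t>P$ it is
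trivial.

Fix a small $\tau_0$ and a dyadic $T_0\in(\tau_0N/2,\tau_0N]$. The same lemmas
give
\[
\|\cU^\infty_{T_0}-\cU^L_{T_0}\|_2\ll_\omega\tau_0\eps(T_0)+L^{-1/2}.
\]
By \eqref{e:coc} and (a), the maximum in (b) is
$O_{\omega,\theta}(\eps(T_0)+\tau_0^{-1}L^{-1/2}+\tau_0^{1/2})$. Let
$N\to\infty$, then $L\to\infty$, then $\tau_0\to0$.

For (c), use \eqref{e:coc} to write $J_{T_1}$ as a sum of $T_1/T_0$ conjugates
of $J_{T_0}$, and replace $J_{T_0}$ by $I_{T_0}$. Since
$\|I_{T_0}\|_4\ll_\omega1$,
\[
\|Z_\infty-Z_L\|_2\ll_\omega\sum_{T\le T_0}\eps(T)
+\tau_0^{-1}\Big(L^{-1/2}+\max_{t\le N}\|U^t-U_L^t\|_4\Big).
\]
The last norm is $\ll\|U^t-U_L^t\|_2^{1/2}$. Use (b), and take the limits in the
same order.
\end{proof}

\section{The limiting band matrix}\label{s:R}

\subsection{Reduction to blocks}
Let $G=\sum a_lC(\bw_l)$ have a fixed number of terms, with $\sum|a_l|\le1$ and
$c(\bw_l)\notin\{0,c(\bv)\}$. The $j$-th \emph{level} is the eigenspace of
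$D_\lambda$ with eigenvalue $e(j/P)$. Fix $L$ and $R$. Starting from an offset
in $\{1,\dots,R\}$, group the nonzero levels into blocks of $R$ consecutive
levels, leaving $O(R)$ levels over. We average over the offset throughout.

Let $G'$ be the block-diagonal part of $G^L$. On the block starting at level
$j_0$, put
\[
U'=e(j_0/P)\,e^{iH/N},\qquad
H=\mathsf D+\omega\big(C^\bv_{\chi'\chi}\mathbf 1[|j-j'|\le L]\big).
\]
Here $\chi,\chi'$ lie on the levels $j_0+j,j_0+j'$, and $\mathsf D$ is diagonal
with entries $2\pi gj$. On the leftover levels put $U'=D_\lambda$ and $G'=0$.
Define $Z'$ from $U',G'$ as $Z_L$ was defined from $U_L,G^L$.

Passing to blocks deletes $O(L^2N/R+LR)$ bounded entries of $\sqrt NF^L$ and of
$\sqrt NG^L$. Combining the two exponentials on a block costs
$O_{R,\omega}(N^{-2})$. Therefore
\[
N\|U_L-U'\|_2+\sqrt N\|G^L-G'\|_2\ll_\omega LR^{-1/2}+o(1).
\]
Since $\sqrt N\|G^L\|$ and $\sqrt N\|G'\|$ are $O(L)$,
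proposition~\ref{p:trunc} remains true for $U',Z'$, up to errors which vanish
when $N\to\infty$ and then $R\to\infty$. We write
\[
\Lim=\limsup_{L\to\infty}\,\limsup_{R\to\infty}.
\]

Let $\Lambda$ be the set of $gR$ \emph{sites} $s$, labelling the characters
$\eta_s$ on the levels $0,\dots,R-1$. Up to an event of probability $o(1)$, a
uniformly chosen block is $\{\chi\eta_s\}$ with $\chi$ uniform. Pass to a
subsequence on which the equalities among the $c(\bw_l)$, and the equivalences
among the $\bw_l,\rho\bw_l$, do not change. We may also assume that the $a_l$
and the finitely many phases of section~\ref{s:H} converge.

By proposition~\ref{p:ind}, the pair $(H,\sqrt NG')$ on a uniformly chosen block
then converges in law to a pair of \emph{independent} random matrices
\[
\mathsf H=\mathsf D+\omega\mathsf W,\qquad
\mathsf G=\sum_la_l\mathsf G^{\bw_l}.
\]
The matrix $\mathsf W$ is real symmetric, with independent semicircular entries
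in the band $|j-j'|\le L$. The entries of $\mathsf G^\bw$ in the band are
centred and bounded by $2$, with mean square modulus $1$. They satisfy
\eqref{e:rel}, and they are independent for distinct pairs $(c(\bw),\{s,s'\})$.

The spectrum of $\mathsf H$ is almost surely simple, since its discriminant is a
nonzero polynomial in the entries. Let $(E,u)$ be a uniformly chosen eigenvalue
and real unit eigenvector of $\mathsf H$. From now on $\E$ includes this choice.

\subsection{Eigenvectors of the band matrix}

\begin{lem}\label{l:band}
\begin{enumerate}
\item[(a)] For $\Gamma\ge1$,
$\Lim\E\sum_{|\mathsf D_s-E|>\Gamma}u_s^2\ll\omega^{12}/\Gamma$.
\item[(b)] $\lim_{\delta\to0}\Lim
\mathbb P(\text{another eigenvalue lies within $\delta$ of }E)=0$.
\item[(c)] $\Lim\E\sum_su_s^4\ll\omega^{-1/2}$.
\item[(d)] If $|\zeta_s|=1$ and the $\zeta_s$ sum to zero on each level, then
$\E|\sum_s\zeta_su_s^2|^2\le\E\sum_su_s^4$.
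\end{enumerate}
\end{lem}
\begin{proof}
(a) Proposition~\ref{p:trunc}(a), applied to $U'$ at time
$\lfloor\theta N\rfloor$, gives in the limit
\[
\E\sum_su_s^2|e^{i\theta(E-\mathsf D_s)}-1|^2\ll\omega^{12}\theta+o_{R\to\infty}(1),
\]
uniformly for $0\le\theta\le2$. Average over $\theta\in[0,2/\Gamma]$. The mean
of $|e^{i\theta x}-1|^2$ is at least $1$ when $|x|\ge\Gamma$.

Call an eigenpair \emph{localised} if the sum in (a) is at most $1/10$. The
other eigenpairs have limiting proportion $O(\omega^{12}/\Gamma)$. The localised
eigenvalues lie in an interval of length $O(|\Lambda|+\Gamma)$.

(b) Fix $x\in\mathbb R$. Let $\Pi$ project on the sites with
$|\mathsf D_s-x|\le\Gamma+1$, and put
$\mathsf A=\Pi\im(\mathsf H-x-i\delta)^{-1}\Pi$. The diagonal entries of
$\mathsf H$ are independent, with density at most $1/\pi$. Minami's estimate
\cite{Mi,GV} then says that each principal $2\times2$ minor of $\mathsf A$ has
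mean at most $1$. The sum of these minors is
\[
\sum_{\{(E,u),(E',u')\}}\frac{\delta}{(E-x)^2+\delta^2}\,
\frac{\delta}{(E'-x)^2+\delta^2}\,\|\Pi u\wedge\Pi u'\|^2 .
\]
For small $\delta$, a localised pair in $[x-2\delta,x+2\delta]$ has
$\|\Pi u\wedge\Pi u'\|^2\ge4/5$. So the expected number of such pairs is
$O(\Gamma^2\delta^2)$. Summing over $x\in\delta\Z$, the localised eigenvalues
with a localised neighbour within $2\delta$ have proportion $O(\Gamma^2\delta)$.
Any other localised eigenvalue with a neighbour within $\delta$ has a
non-localised one, and no two of them share it. The probability in (b) is thus
$O(\Gamma^2\delta+\omega^{12}/\Gamma)$ in the limit. Let $\delta\to0$, then
$\Gamma\to\infty$.

(c) We use the minor identity, as in \cite{ESY}. Assume that $\omega$ is large
and take $\Gamma=\omega^{13}$. Divide $\mathbb R$ into intervals of length
$\omega$. Call an interval \emph{full} if it contains at least $\sqrt\omega$
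localised eigenvalues. The localised eigenvalues outside full intervals have
proportion $O(\omega^{-1/2})$.

Take a site $s$, and an interval with centre $x$ such that
$|\mathsf D_s-x|\le\Gamma+\omega$. Let $\mathsf H^{(s)}$ be the minor without
$s$, and $\mathsf w$ the $s$-th column of $\mathsf W$ without its diagonal
entry. Let $\Pi$ project on the sites within $L$ levels of $s$, and put
\[
\mathsf B=\Pi\big(\im(\mathsf H^{(s)}-x-i\omega)^{-1}\oplus0\big)\Pi .
\]
This matrix is independent of $\mathsf w$, and $0\le\mathsf B\le1/\omega$. The
resolvents of $\mathsf H$ and $\mathsf H^{(s)}$ differ by a matrix of rank one
and norm at most $2/\omega$. So if the interval is full and $L$ is large,
\[
\Tr\mathsf B\ge\sqrt\omega\cdot\frac9{10}\cdot\frac4{5\omega}-\frac2\omega
\ge\frac1{2\sqrt\omega}.
\]
The Hanson--Wright inequality \cite{RV}, with
$\Tr\mathsf B^2\le\Tr\mathsf B/\omega$, gives
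\[
\mathbb P\big(\langle\mathsf w,\mathsf B\mathsf w\rangle<\tfrac12\Tr\mathsf B
\,\big|\,\mathsf B\big)\le2e^{-c_0\omega\Tr\mathsf B}
\]
for an absolute $c_0>0$. Call $s$ \emph{bad} if
$\langle\mathsf w,\mathsf B\mathsf w\rangle<1/(4\sqrt\omega)$ for one of these
full intervals. This has probability $O(\Gamma e^{-c_0\sqrt\omega/2})$.

If $E$ lies in the interval, the identity
$(\mathsf H^{(s)}-E)u|_{\Lambda\setminus s}=-\omega u_s\mathsf w$ gives
\[
\omega^2u_s^2\langle\mathsf w,\mathsf B\mathsf w\rangle
\le\sup_y\frac{\omega(y-E)^2}{(y-x)^2+\omega^2}\le2\omega .
\]
Hence $u_s^2\le8\omega^{-1/2}$ if the interval is full and $s$ is not bad. A bad
site contributes at most $1$ to the sum of $u_s^4$ over all eigenvectors. The
sites with $|\mathsf D_s-E|>\Gamma$ and the non-localised eigenpairs are covered
by (a). Adding these contributions proves (c).

(d) The law of $(u_s^2)$ is invariant under independent permutations of each
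level, so we may permute the $\zeta_s$ at random. For $s\ne s'$, the mean of
$\zeta_s\bar\zeta_{s'}$ is $0$ on different levels and $-1/(g-1)$ on the same
level.
\end{proof}

\subsection{Comparison of eigenbases}

\begin{pro}\label{p:comp}
Let $\mu_{L,R}$ be the law of $\langle u,\mathsf Gu\rangle$. Then
$\Lim\limsup_Nd_2(\mu(G),\mu_{L,R})=0$.
\end{pro}
\begin{proof}
Let $\{\varphi_l'\}$ be an eigenbasis of $U'$ adapted to the blocks, and $\mu'$
the empirical law of $\sqrt N\langle\varphi_l',G'\varphi_l'\rangle$. Since
$\mathsf H$ has simple spectrum, the mean of $\mu'$ over offsets tends to
$\mu_{L,R}$. The supports are bounded, so the convergence holds in $d_2$.

Let $\vartheta_j,\vartheta_l'$ be the eigenphases of $U,U'$. The matrix
$p_{jl}=|\langle\varphi_j,\varphi_l'\rangle|^2$ is doubly stochastic, and
\[
\frac1N\sum_{j,l}p_{jl}|e^{it\vartheta_j}-e^{it\vartheta_l'}|^2=\|U^t-U'^t\|_2^2 .
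\]
Call $(j,l)$ \emph{far} if the two eigenphases are more than $\delta/(2N)$
apart. Average over $0\le t<\lceil4\pi N/\delta\rceil$. For a far pair, the
squared modulus has mean at least one. By proposition~\ref{p:trunc}(b),
$N^{-1}\sum_{\rm far}p_{jl}$ therefore vanishes in the iterated limit. Now
consider
\[
\Delta=\frac1N\sum_{j,l}p_{jl}(1-p_{jl})
=\frac1N\sum_j\sum_{l\ne l'}p_{jl}p_{jl'} .
\]
If neither $(j,l)$ nor $(j,l')$ is far, then $\vartheta_l'$ has a neighbour
within $\delta/N$. Within one block this is controlled by
lemma~\ref{l:band}(b). Since $\|H-\mathsf D\|\ll\omega L$, only $O(\omega L)$
eigenphases of a block can have such a neighbour outside it. Letting
$\delta\to0$ shows that $\Delta$ vanishes in the iterated limit.

Use $p_{jl}/N$ to couple $\mu(G)$ with $\mu'$. For any $Z$,
\[
|\langle\varphi_j,Z\varphi_j\rangle-\langle\varphi_l',Z\varphi_l'\rangle|
\le2\|Z\|\sqrt{1-p_{jl}} .
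\]
So for every fixed $L_0$,
\[
d_2(\mu(G),\mu')\le\|Z_\infty-Z_{L_0}\|_2+\|Z'-Z_{L_0}\|_2+2\|Z_{L_0}\|\sqrt\Delta .
\]
Take the iterated limit. Then let $L_0\to\infty$, using
proposition~\ref{p:trunc}(c).
\end{proof}

\section{Quantum variance}\label{s:V}

\begin{proof}[Proof of theorem~\ref{t:gen}]
For $G=C(\bw)$ and fixed $L$,
\begin{align*}
S(G)^{1/2}&\le\|Z_L\|+\|Z_\infty-Z_L\|_2,\\
\max_j|\langle\varphi_j,G\varphi_j\rangle|&\le N^{-1/2}\|Z_L\|+\|Z_\infty-Z_L\|_2 .
\end{align*}
So (i) follows from proposition~\ref{p:trunc}(c).

For (ii) and (iii), it suffices to work on subsequences as in
section~\ref{s:R}. By proposition~\ref{p:comp}, we need only study
$\langle u,\mathsf Gu\rangle$. Condition on $u$, and put
$\xi_\bw=\langle u,\mathsf G^\bw u\rangle$. If $c(\bw)\ne c(\bw')$, then
$\xi_\bw$ and $\xi_{\bw'}$ are uncorrelated. Otherwise write
$\bw'=\gamma\cdot\bw$ and $\rho\bw'=\gamma'\cdot\bw$. Let $\zeta_s,\zeta_s'$ be
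the limits of $\eta_s(\gamma),\eta_s(\gamma')$. By \eqref{e:rel},
\begin{equation}\label{e:covar}
\E(\xi_\bw\xi_{\bw'}\mid u)=\sum_{(s,s')\ \rm in\ the\ band}u_s^2u_{s'}^2
(\zeta_s\bar\zeta_{s'}+\zeta'_s\bar\zeta'_{s'})-\sum_su_s^4 .
\end{equation}
This is at most $2$, which proves (ii).

By lemma~\ref{l:band}(a), the restriction to the band can be dropped in the
iterated limit. The first sum in \eqref{e:covar} becomes
$|\sum\zeta_su_s^2|^2+|\sum\zeta_s'u_s^2|^2$. If $\bw'\sim\bw$, then
$\gamma=\lambda^t$ with $t$ bounded, so all $\zeta_s$ equal $1$. Otherwise
$\gamma\notin\langle\lambda\rangle$. A level is a coset of the annihilator of
$\lambda$, so the $\zeta_s$ then sum to zero on each level. The same alternative
holds for $\zeta'$. By lemma~\ref{l:band}(c) and (d), the conditional variance
$\sigma^2(u)$ of $\langle u,\mathsf Gu\rangle$ satisfies
\[
\Lim\E|\sigma^2(u)-\sigma^2|\le3\Lim\E\sum_su_s^4\ll\omega^{-1/2}.
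\]

Given $u$, the variable $\langle u,\mathsf Gu\rangle$ is a sum of independent
centred terms indexed by $\{s,s'\}$, each bounded by $4|u_su_{s'}|$. Their fourth
moments add up to $O((\sum u_s^4)^2)$, and $\sigma^2(u)\le3$. By Lyapunov's
theorem, the $d_2$ distance from its conditional law to $\cN(0,\sigma^2(u))$
tends to zero uniformly as $\sum u_s^4\to0$. Lemma~\ref{l:band}(c) now gives
(iii).
\end{proof}

\begin{remark}
For an unperturbed Hecke state, $u$ is a coordinate vector, and \eqref{e:covar}
equals $1$ whenever $c(\bw)=c(\bw')$. This is the arithmetic variance of
\cite{KR2}.
\end{remark}

\subsection{The baker's map}

\begin{lem}\label{l:exist}
Let $g>4^M$ be prime, and let $k\to\infty$ with $g\mid2^k-1$. Among the
irreducible polynomials of degree $k$ and index $g$, a proportion at least
$1-4^M/g-o(1)$ is $M$-separating.
\end{lem}
\begin{proof}
For large $k$, their roots are exactly the elements $\lambda=y^g$ with $y$ a
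generator of $K^*$, each obtained equally often. The subgroup
$\langle\lambda\rangle$ consists of the $g$-th powers. Let $w\ne w'$ have degree
at most $M$ and constant term $1$. The function $f(y)=w'(y^g)/w(y^g)$ has a zero
or pole, away from $0$ and $\infty$, of order between $1$ and $M$. By Weil's
bound, $\sum_y\chi(y)\eta(f(y))\ll_{M,g}\sqrt N$ for every $\chi$ and every
$\eta$ of order $g$. The uniform density on the generators is a combination of
characters with coefficients of total size $N^{o(1)}$. So $f(y)$ is a $g$-th
power for a proportion $1/g+o(1)$ of the generators. There are fewer than $4^M$
pairs $w,w'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:baker}]
Fix $M,g,\omega$, and let $Q$ run through the $M$-separating polynomials of
index $g$. By proposition~\ref{p:model} and lemma~\ref{l:H},
theorem~\ref{t:gen} applies with $\bv=\iota v$, where $v=z^n+z^{-1-n}$.

If $w$ is not supported on the central digits, then $\Op(e_w)=0$. For every
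other $w\ne0$, the vector $\iota w$ is regular, because $\lambda$ has degree
$k$. If $w$ is supported in $[-n,n)$, then $ww^*-vv^*$ is a power of $z$ times a
polynomial of degree $4n+2<k$. So in that case $c(\iota w)\ne c(\bv)$.

Let $\|a\|_{C^4}\le1$ and $\int a=0$. Write $a=a'+a''$, where $a'$ contains the
modes supported in $[-m,m)$ and $m=\lfloor M/2\rfloor$. For these modes,
separation says that $\iota w\sim\iota w'$ only if $w\sim w'$. So part (iii)
applies to a constant multiple of $\Op(a')$. By \eqref{e:V} and the invariance
of the signs $s(w)$, the variance it gives for $\Op(a')$ is $V_\cT(a')$.

To $a''$ we apply (ii) for the modes supported in $[-n,n)$, and (i) for the
others. By lemma~\ref{l:tail}, these two groups have total coefficients
$O(2^{-m})$ and $O(2^{-n})$. Also $V_\cT(a'')^{1/2}\ll2^{-m}$. Hence, with an
absolute constant,
\[
\limsup_{k\to\infty}\ \sup_a\
d_2\big(\mu(\Op(a)),\cN(0,V_\cT(a))\big)\ll\delta_g(\omega)+2^{-M/2}.
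\]
Take $\omega$ so large that $\delta_g(\omega)\le2^{-M/2}$. Then take $k$ so
large that the supremum is $O(2^{-M/2})$, and let $M\to\infty$.
Lemma~\ref{l:exist} shows that such sequences exist.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:que}]
Apply theorem~\ref{t:gen}(i) to each nonzero mode, and sum using
lemma~\ref{l:tail}.
\end{proof}

\subsection{Perturbed cat maps}

\begin{proof}[Proof of theorem~\ref{t:cat}]
For $w=w_2+w_1\sqrt3\in\Z[\sqrt3]$, let $e_w=\cas2\pi(w_1p+w_2q)$. These
functions form a real orthonormal basis. With $\lambda=2+\sqrt3$ they satisfy
$e_w\circ A=e_{\lambda w}$ and $e_w\circ\cT=e_{\bar w}$, where $\bar w$ is the
Galois conjugate. So \eqref{e:V} holds, with $\lambda$ in place of $z$ and
$\bar w$ in place of $w^*$.

Let $N$ be a prime that splits in $\Z[\sqrt3]$. Fix a square root of $3$ in
$K=\F_N$, and let $\psi(x)=e(x/N)$. The Weyl quantisation is
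$\Op(e_w)=(-1)^{w_1w_2}C(w_1,w_2)$, and the sign is invariant under
$w\mapsto\lambda w$ and $w\mapsto\bar w$. Conjugation by $\hat A_{N,0}$ acts on
the Weyl operators by $w\mapsto\lambda w$. The map
$\iota w=(w,\bar w/(2\sqrt3))$ is symplectic modulo $N$, so it is implemented by
a unitary operator. This turns $\hat A_{N,0}$ into a multiple of $D_\lambda$,
and $\hat A_{N,\omega}$ into a multiple of $U$ with $\bv=\iota n$. Moreover
$\rho\,\iota w=\iota\bar w$, and $c(\iota w)$ is a fixed multiple of $w\bar w$.

Suppose that $\lambda$ has fixed index in $K^*$. To check \eqref{e:H} we use an
exponential sum estimate of Bourgain, who applied such estimates to cat maps in
\cite{Bo2}. By \cite[Theorem 2]{Bo1}, if $T$ and the order of $\lambda^2$ exceed
$N^{1/3}$, then for some absolute $\kappa>0$,
\[
\Big|\sum_{t<T}\psi(x\lambda^t+y\lambda^{-t})\Big|\ll TN^{-\kappa}
\qquad\text{for all }(x,y)\ne(0,0).
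\]
For a unit vector $\phi$, put $f(\bu)=|\langle\phi,W(\bu)\phi\rangle|^2$.
Expanding the projection on $\phi$ in Weyl operators gives $\sum f=N$ and
$f(\bw)=N^{-1}\sum_\bu f(\bu)\psi([\bu,\bw])$. Therefore
\[
\frac1T\sum_{t<T}f(\lambda^t\cdot\bv)\ll N^{-1}+N^{-\kappa},
\]
and \eqref{e:H} follows by Cauchy--Schwarz.

Call $N$ \emph{$M$-separating} if the following holds. Whenever $w,w'\neq0$
have coordinates of size at most $M$, equal norms, and
$\gamma=w'/w\notin\lambda^\Z$, then $\gamma\notin\langle\lambda\rangle$ in
$K^*$. Along $M$-separating primes of fixed index, the proof of
theorem~\ref{t:baker} applies. Part (iii) treats the modes with coordinates at
most $M$. Part (ii) treats those with coordinates less than $n/2$, whose norms
differ from $n^2$. Part (i) treats the other regular modes. A nonzero mode that
is not regular has size $\gg\sqrt N$, so the total contribution of such modes to
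$\sqrt N\Op(a)$ is $O(N^{-1}\|a\|_{C^4})$. We obtain the same final bound, with
$M^{-3}$ in place of $2^{-M/2}$.

It remains to find, for each $M$, infinitely many $M$-separating primes with a
common index. Let $\ell$ be a large prime. Consider the primes of $\Q(\sqrt3)$
of norm $N\equiv23\pmod{24}$ that split completely in
$\Q(\sqrt3,e(1/\ell),\lambda^{1/\ell})$. This field is linearly disjoint from
$\Q(e(1/24))$ over $\Q(\sqrt3)$, so by Chebotarev's theorem these primes have
positive density.

For these primes, $\lambda=(1+\sqrt3)^2/2$ is a square and $-1$ is not. This
handles the quotients $\gamma=-\lambda^t$. Every other relevant $\gamma$ has
nonzero valuation at some prime. For large $\ell$, adjoining $\gamma^{1/\ell}$
therefore gives a further extension of degree $\ell$. So $\gamma$ is an
$\ell$-th power for only a proportion $1/\ell$ of our primes, while $\lambda$
always is. If $\ell$ exceeds the number of quotients, a positive density of
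primes is thus $M$-separating.

Under the Riemann hypothesis for Dedekind zeta functions,
\cite[Theorem 2]{Ku} states that the order of $A$ is at least $N/f(N)$ for
almost all primes $N$, however slowly $f\to\infty$. So the index cannot tend to
infinity along a set of positive density, and some index occurs infinitely
often.
\end{proof}

\begin{remark}\label{r:var}
Theorem~\ref{t:gen} allows other perturbations.

(1) One may keep $n$ fixed in \eqref{e:Bw} or \eqref{e:cat}. The conclusions
then hold for observables with no mode $w$ satisfying $ww^*=vv^*$, respectively
$w\bar w=n^2$. For those modes we obtain only the bound $O_{g,\omega}(1/N)$.

(2) To break time reversal in \eqref{e:Bw}, replace the digit function by $e_v$
with $v=1+z+z^{2n}$. The first coordinate of $\rho\,\iota w$ is then
$(vw^*/v^*)(\lambda)$. The polynomial $v$ is squarefree and shares at most two
roots with $v^*$. So for fixed $w,w'$ and large $k$, the function
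$vw^*/(v^*w')$ has a simple nonzero root, and its degree is $O(k)$. The proof of
lemma~\ref{l:exist} shows that, for large $g$ and most $Q$, no $\rho\,\iota w$
with $w$ a mode of $a'$ is equivalent to another such $\iota w'$. For these $Q$
the limiting variance is $V(a,a)$.
\end{remark}

\end{document}
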